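\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\spl}{\operatorname{split}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\uh}{\cong_{\mathrm{uh}}}
\newcommand{\markdef}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Distance sets and isometry of ultrahomogeneous Polish metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

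\begin{abstract}
We characterize the distance sets of homogeneous and of ultrahomogeneous Polish metric spaces: subject to an obvious condition at \(0\), they are respectively the analytic sets and the Borel sets. We then locate isometry of ultrahomogeneous Polish metric spaces in the Borel reducibility hierarchy. It is not Borel, it is incomparable with graph isomorphism, and it is strictly simpler than isometry of arbitrary Polish metric spaces. Both questions go back to Clemens. The main construction applies to pairs of points the tree coordinates used by Camerlo, Marcone, and Motto Ros to describe the isometry groups of Polish ultrametric spaces.
\end{abstract}

\maketitle

\section{Introduction}

A metric space \(X\) is \markdef{\(n\)-homogeneous} if every isometry between two subsets of size at most \(n\) extends to an isometry of \(X\) onto itself. It is \markdef{homogeneous} if it is \(1\)-homogeneous, \markdef{ultrahomogeneous} if it is \(n\)-homogeneous for all \(n\), and \markdef{absolutely homogeneous} if isometries between arbitrary subsets extend. Among Polish (that is, complete and separable) metric spaces, the ultrahomogeneous ones include the Euclidean, spherical, and hyperbolic spaces, the Hilbert space, and the Urysohn space with its ultrametric variants.

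The most basic invariant of \(X\) is its \markdef{distance set} \(D(X)=\{d(x,y): x,y\in X\}\). Clemens~\cite{ClDist} proved that the distance sets of Polish metric spaces are the analytic subsets of \([0,+\infty)\) which contain \(0\) and either are countable or accumulate at \(0\). His work leads to the following problem.\footnote{Both problems are stated here in our own words.}

\begin{problem}\label{prob:dist}
Characterize the distance sets of homogeneous, and of ultrahomogeneous, Polish metric spaces.
\end{problem}

The strongest partial result we know is due to Sauer~\cite{Sau}. He treats the ultrahomogeneous spaces which are also universal for their distance set, and shows that the possible sets are those that satisfy the so-called \(4\)-values condition and are closed or countable, according to whether they accumulate at \(0\) or not. For ultrametric spaces the answer is that every countable set containing \(0\) occurs, and no other~\cite{GS}.

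The second problem concerns classification. Gao and Kechris~\cite{GK} and Clemens~\cite{ClIso} showed that isometry of Polish metric spaces is a complete orbit equivalence relation. Homogeneity does not lower the complexity, since Melleray~\cite{Mel} proved the same for Banach spaces. Ultrahomogeneity does lower it in the cases that are understood. Clemens~\cite{ClHom} showed that for ultrahomogeneous discrete or locally compact spaces isometry is Borel bireducible with the relation \(=^+\) of equality of countable sets of reals, and he left the general case open.

\begin{problem}\label{prob:iso}
Determine the complexity of the isometry relation \(\uh\) on ultrahomogeneous Polish metric spaces.
\end{problem}

To our knowledge, the only bounds available so far were \(=^+\) from below and the complete orbit equivalence relation from above.

Our tree coordinates come from the solution by Camerlo, Marcone, and Motto Ros~\cite{CMM} of Krasner's problem for Polish ultrametric spaces. They replace a space by its tree of balls, label the nodes with finitely supported sequences, link the levels by a system of projections, and keep track of symmetry by condensing the tree. In this way the isometry group becomes a generalized wreath product in the tradition of Hall~\cite{Hall} and Holland~\cite{Hol}. We use these coordinates to build spaces which are not ultrametric.

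In Section~\ref{sec:trees} we take the tree underlying such a wreath product, and attach a system of projections to \emph{pairs} of nodes. Each pair of branches then determines a thread through the system, and the thread is used to perturb their distance. The resulting space is always homogeneous. It is ultrahomogeneous as soon as the system has a condensation whose threads can be read off from distances.

In Section~\ref{sec:invariants} we go in the opposite direction, and condense the powers of an ultrahomogeneous space by its isometry group. The quotients are complete metric spaces whose points are matrices of reals, and this is the source of all our upper bounds. Section~\ref{sec:boolean} contains a second construction, based on Boolean groups, which reaches beyond countable structures.

In Section~\ref{sec:main} we combine these tools. The first outcome is a full solution of Problem~\ref{prob:dist}.

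\begin{theorem}\label{thm:dist}
Let \(0\in D\subseteq[0,+\infty)\), and assume that \(D\) is countable or accumulates at \(0\). Then \(D\) is the distance set of a homogeneous Polish metric space if and only if it is analytic. Moreover, the following are equivalent:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item \(D\) is the distance set of an ultrahomogeneous Polish metric space;
\item \(D\) is the distance set of a \(2\)-homogeneous Polish metric space;
\item \(D\) is Borel.
\end{enumerate}
\end{theorem}

The assumption on \(D\) is necessary: if \(D(X)\) does not accumulate at \(0\), then \(X\) is discrete and hence countable. The second outcome addresses Problem~\ref{prob:iso}; the terminology is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:iso}
\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{iso-1} If \(E\) is induced by a Borel action of a non-Archimedean CLI Polish group, then \(E^+\leq_B{\uh}\).
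\item\label{iso-2} If \(I\) is a Polishable subgroup of \(2^\omega\), then \(E_I\leq_B{\uh}\).
\item\label{iso-3} \({=^{++}}\not\leq_B{\uh}\).
\end{enumerate}
Consequently, \(\uh\) is not Borel reducible to any Borel equivalence relation, it is incomparable with graph isomorphism, and it is strictly below isometry of arbitrary Polish metric spaces.
\end{theorem}

Thus neither of the previous bounds is sharp, and \(\uh\) is not bireducible with any of the usual candidates. We do not identify it with a previously studied equivalence relation, and in this respect Problem~\ref{prob:iso} leaves room for further work. Some questions in this direction are collected in Section~\ref{sec:open}, and Appendix~\ref{sec:table} summarizes the results.

\section{Preliminaries}\label{sec:prelim}

We follow~\cite{Kec} for descriptive set theory and~\cite{Kan} for Borel reducibility \(\leq_B\). Metric spaces are nonempty, and isometries are surjective. A Polish metric space is coded by the matrix of distances along a dense sequence, and isometry is an analytic relation on codes. We write \(E\leq_B{\uh}\) if some Borel reduction of \(E\) to isometry takes only ultrahomogeneous values. A Borel reduction of \(\uh\) to \(F\) is a Borel map on codes whose restriction to the ultrahomogeneous spaces is a reduction.

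If \(E\) is an equivalence relation on \(Y\), its \markdef{jump} \(E^+\) relates two elements of \(Y^\omega\) when they meet the same \(E\)-classes. Clearly \(E\leq_B E^+\). The first two jumps of equality on \(2^\omega\) are denoted by \(=^+\) and \(=^{++}\), and both are Borel reducible to graph isomorphism~\cite{FS}.

A Polish group is \markdef{non-Archimedean} if it has a neighborhood basis of open subgroups at the identity. It is \markdef{CLI} if it has a compatible complete left-invariant metric, equivalently a right-invariant one. We regard \(2^\omega\) as a group under addition modulo \(2\). A subgroup \(I\) is \markdef{Polishable} if it carries a Polish group topology making the inclusion continuous, and \(E_I\) is its coset relation. We use the following known results.
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F1} A subset of \(\RR\) is Borel if it is an injective continuous image of a Polish space. Every nonempty analytic set is a continuous image of a closed subset of \(\omega^\omega\), and for Borel sets the map can be taken injective \cite[15.1, 14.3, 13.7]{Kec}.
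\item\label{F2} Every non-Archimedean Polish group \(G\) has a continuous action on the discrete set \(\omega\) such that each Borel \(G\)-space admits a Borel equivariant embedding into the shift \(2^\omega\) \cite[Section 2.7]{BK}.
\item\label{F3} The group \(\ZZ^\omega\) has a continuous action on a Polish space whose orbit equivalence relation is not Borel~\cite{Sol}.
\item\label{F4} The summable ideal \(I=\{a\in 2^\omega:\sum_n a(n)/(n+1)<\infty\}\) is Polishable, and \(E_I\) is not Borel reducible to graph isomorphism \cite{Hj00,Kan}.
\end{enumerate}

Throughout, \(\kappa\colon 2^\omega\to[0,1/3]\) is the map \(\kappa(z)=\sum_i z(i)4^{-i-1}\). It is injective, its range is compact and nowhere dense, and
\begin{equation}\label{eq:kappa}
z\restriction n=z'\restriction n\quad\Longrightarrow\quad|\kappa(z)-\kappa(z')|\leq 4^{-n}/3.
\end{equation}

Finally, we recall the back-and-forth method. Let \(\mathcal I\) be a family of isometries between finite subsets of two Polish metric spaces. Suppose that any point of either space can be added to the domain, respectively the range, of any member of \(\mathcal I\) while remaining in \(\mathcal I\). Then each member of \(\mathcal I\) extends to an isometry between dense subsets, and hence to an isometry between the two spaces.

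\section{Colored \(L\)-trees}\label{sec:trees}

Let \(K\subseteq\ZZ\) be unbounded from above. For \(m\in K\), we denote by \(m^+\) its successor in \(K\), and by \(m^-\) its predecessor when it exists. Let
\[
S_K=\{x\in\omega^K: \text{for each \(m\in K\), the set \(\{k\leq m: x(k)\neq0\}\) is finite}\}.
\]
For \(x\in S_K\), let \(x|_m\) be its restriction to \(\{k\in K:k\leq m\}\). The elements of the countable set \(\Lev_m=\{x|_m:x\in S_K\}\) are the \markdef{nodes} of level \(m\). The \markdef{stem} \(s^-\) of \(s\in\Lev_m\) is its restriction to \(\{k\in K:k<m\}\), which is empty if \(m=\min K\).

Two distinct elements of \(S_K\), or of \(\Lev_m\), have a first coordinate at which they differ, denoted by \(\spl(x,y)\). The formula \(2^{-\spl(x,y)}\) defines a complete ultrametric on \(S_K\), in which the finitely supported sequences are dense. In the language of~\cite{CMM}, the nodes form a homogeneous \(L\)-tree for \(L\) the reverse of \(K\), and \(S_K\) is the domain of the wreath product of copies of \(\mathrm{Sym}(\omega)\) with locally finite supports.

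\subsection{Palettes and colorings}

Let \(J_k=[2^{-k-1},2^{-k})\). These intervals partition \((0,+\infty)\) as \(k\) ranges over \(\ZZ\).

\begin{defin}
A \markdef{palette} \(P\) over \(K\) consists of pairwise disjoint nonempty countable sets \(P_{k,m}\), for \(k\leq m\) in \(K\), together with surjections \(\pi\colon P_{k,m^+}\to P_{k,m}\). A \markdef{\(k\)-thread} is a sequence \(q=(q_m)_{m\in K,\,m\geq k}\) with \(q_m\in P_{k,m}\) and \(\pi(q_{m^+})=q_m\). A \markdef{valuation} is a real function \(v\) on the set of all threads such that, for all \(k\)-threads \(q\) and \(q'\):
\begin{enumerate}[label={\upshape(V\arabic*)}]
\item\label{V1} \(v(q)\in J_k\);
\item\label{V2} if \(q_m=q'_m\), then \(|v(q)-v(q')|\leq 2^{-m^+-1}\).
\end{enumerate}
\end{defin}

\begin{defin}
A \markdef{\(P\)-coloring} is a symmetric function \(c\), defined on pairs of distinct nodes of the same level, such that \(c(s,t)\in\Adm_m(s^-,t^-)\) for \(s,t\in\Lev_m\). Here the set of \markdef{admissible} colors is
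\[
\Adm_m(s^-,t^-)=
\begin{cases}
P_{m,m}&\text{if }s^-=t^-,\\
\pi^{-1}(c(s^-,t^-))&\text{otherwise.}
\end{cases}
\]
The coloring is \markdef{generic} if the following holds for all \(m\in K\). Whenever \(u\) is the stem of a node of level \(m\), the set \(F\subseteq\Lev_m\) is finite, and \(q_t\in\Adm_m(u,t^-)\) for each \(t\in F\), there is \(s\in\Lev_m\setminus F\) with \(s^-=u\) and \(c(s,t)=q_t\) for all \(t\in F\).
\end{defin}

Notice that \(c(s,t)\in P_{k,m}\) for \(k=\spl(s,t)\). Hence two distinct points \(x,y\in S_K\) with \(\spl(x,y)=k\) determine the \(k\)-thread
\[
c(x,y)=\big(c(x|_m,y|_m)\big)_{m\in K,\,m\geq k}.
\]
Genericity is a levelwise form of the extension property of the random graph, and the next proof imitates the usual explicit construction of that graph.

\begin{lemma}\label{lem:exists}
Every palette has a generic coloring.
\end{lemma}

\begin{proof}
Fix an enumeration of all the colors. For each \(m\), let \((\gamma_{m,i})_{i\in\omega}\) list, each one infinitely often, the finite partial functions from \(\Lev_m\) to \(\bigcup_{k\leq m}P_{k,m}\). We define \(c(s,t)\) for distinct \(s,t\in\Lev_m\) by recursion on the natural number \(m-\spl(s,t)\), so that \(\Adm_m(s^-,t^-)\) is already defined and nonempty. Say \(s(m)\geq t(m)\). If \(s(m)>t(m)\) and \(\gamma_{m,s(m)}(t)\) is defined and admissible, let this be \(c(s,t)\). Otherwise let \(c(s,t)\) be the first admissible color.

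Given \(u\), \(F\), and \((q_t)_{t\in F}\), choose \(i\) larger than all \(t(m)\), \(t\in F\), such that \(\gamma_{m,i}\) is the map \(t\mapsto q_t\). The node \(s\) with \(s^-=u\) and \(s(m)=i\) is as required.
\end{proof}

\subsection{The associated spaces}

Given a palette \(P\), a valuation \(v\), and a generic coloring \(c\), let \(X(v,c)\) be the set \(S_K\) equipped with \(d(x,x)=0\) and
\[
d(x,y)=v(c(x,y))\qquad\text{for }x\neq y.
\]

\begin{lemma}\label{lem:metric}
\(X(v,c)\) is a Polish metric space with distance set \(\{0\}\cup\ran v\).
\end{lemma}

\begin{proof}
Let \(x,y,z\) be distinct. After renaming them, we have \(\spl(x,y)=\spl(x,z)=k\) and \(\spl(y,z)=m\geq k\). If \(m=k\), the three distances lie in \(J_k\), so each is smaller than the sum of the other two. Let \(m>k\). Then \(d(y,z)\) is the smallest of the three by~\ref{V1}. Since \(y|_{m^-}=z|_{m^-}\) and \(m^-\geq k\), the threads \(c(x,y)\) and \(c(x,z)\) have the same term at level \(m^-\). By~\ref{V2} and~\ref{V1},
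\[
|d(x,y)-d(x,z)|\leq 2^{-m-1}\leq d(y,z).
\]
Thus \(d\) is a metric. By~\ref{V1} it is within a factor \(2\) of the ultrametric \(2^{-\spl(x,y)}\), so it is complete and separable.

Let \(q\) be a \(k\)-thread and \(x\in S_K\). Let \(y\) agree with \(x\) at the coordinates smaller than \(k\). For \(m\geq k\) in \(K\), apply genericity recursively with \(F=\{x|_m\}\) to choose \(y|_m\neq x|_m\) with \(c(x|_m,y|_m)=q_m\). Then \(d(x,y)=v(q)\).
\end{proof}

\begin{proposition}\label{prop:extend}
Let \(c\) and \(c'\) be generic \(P\)-colorings, and let \(v\) be a valuation. Let \(A\subseteq S_K\) be finite, and let \(\varphi\colon A\to S_K\) be an injection with \(c'(\varphi(a),\varphi(b))=c(a,b)\) for all distinct \(a,b\in A\). Then \(\varphi\) extends to an isometry from \(X(v,c)\) onto \(X(v,c')\).
\end{proposition}

\begin{proof}
Maps of this kind preserve distances and splitting levels. By symmetry and back-and-forth, it suffices to extend \(\varphi\) to a given \(x\notin A\). We may assume \(A\neq\emptyset\). Choose \(a\in A\) for which \(k=\spl(x,a)\) is largest, so that \(x|_m\neq b|_m\) for all \(b\in A\) and \(m\geq k\).

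Let \(x'\) agree with \(\varphi(a)\) at the coordinates smaller than \(k\). By recursion on \(m\geq k\) in \(K\), we choose \(x'|_m\) so that for all \(b\in A\)
\begin{equation}\label{eq:extend}
x'|_m\neq\varphi(b)|_m\qquad\text{and}\qquad c'(x'|_m,\varphi(b)|_m)=c(x|_m,b|_m).
\end{equation}
These requirements are unambiguous, because \(\varphi(b)|_m=\varphi(b')|_m\) if and only if \(b|_m=b'|_m\). By genericity of \(c'\), we only need to check that the prescribed colors are admissible. For \(m>k\) this follows from~\eqref{eq:extend} at level \(m^-\). For \(m=k\), the stems of \(x|_k\) and \(x'|_k\) are those of \(a|_k\) and \(\varphi(a)|_k\). If \(b=a\) or \(\spl(a,b)\geq k\), the set of admissible colors is \(P_{k,k}\) on both sides. Otherwise, on both sides it is the preimage under \(\pi\) of the term at level \(k^-\) of the thread \(c(a,b)=c'(\varphi(a),\varphi(b))\).

A thread is determined by any of its tails. Hence~\eqref{eq:extend} gives \(c'(x',\varphi(b))=c(x,b)\) for all \(b\in A\), and we can send \(x\) to \(x'\).
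\end{proof}

\begin{corollary}\label{cor:homog}
The space \(X(v,c)\) is homogeneous, and up to isometry it does not depend on the generic coloring \(c\). If \(v\) is injective, then \(X(v,c)\) is ultrahomogeneous.
\end{corollary}

\begin{proof}
Maps defined on a single point satisfy the hypothesis of Proposition~\ref{prop:extend}. If \(v\) is injective, so do all isometries between finite subsets.
\end{proof}

\subsection{Condensations}

In the application to group actions the injective valuation is not available in a Borel way. It is obtained from a non-injective one by an analogue of the condensed tree of~\cite{CMM}.

\begin{defin}
Let \(P,\bar P\) be palettes over \(K\), with valuations \(v,\bar v\). A \markdef{condensation} of \((P,v)\) onto \((\bar P,\bar v)\) is a family of maps \(\sigma\colon P_{k,m}\to\bar P_{k,m}\), commuting with \(\pi\), such that:
\begin{enumerate}[label={\upshape(\alph*)}]
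\item \(\sigma\) maps \(P_{k,k}\) onto \(\bar P_{k,k}\), and \(\pi^{-1}(p)\) onto \(\pi^{-1}(\sigma(p))\) for every color \(p\);
\item \(v(q)=\bar v\big((\sigma(q_m))_m\big)\) for every thread \(q\) of \(P\).
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem:condense}
If \(\sigma\) is a condensation and \(c\) is a generic \(P\)-coloring, then \(\sigma\circ c\) is a generic \(\bar P\)-coloring and \(X(v,c)=X(\bar v,\sigma\circ c)\).
\end{lemma}

\begin{proof}
Since \(\sigma\) commutes with \(\pi\), the map \(\sigma\circ c\) is a coloring. By (a), each color admissible for \(\sigma\circ c\) is the image of a color admissible for \(c\), so genericity is inherited. By (b), the two metrics coincide.
\end{proof}

\section{Some useful invariants}\label{sec:invariants}

Let \(X\) be a Polish metric space. A tuple \(\bar x\in X^n\) \markdef{realizes} the matrix \((d(x_i,x_j))_{i,j<n}\). Let \(A_n(X)\) be the set of the matrices realized in \(X\). For \(r,r'\in A_n(X)\), let
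\[
\delta(r,r')=\inf\Big\{\max_{i<n}d(x_i,x'_i):\bar x\text{ realizes }r\text{ and }\bar x'\text{ realizes }r'\Big\}.
\]
When \(X\) is \(n\)-homogeneous, this is the quotient of \(X^n\) by the isometry group.

\begin{lemma}\label{lem:types}
If \(X\) is \(n\)-homogeneous, then \(\delta\) is a complete metric on \(A_n(X)\), and \(\delta\)-convergence implies entrywise convergence. The matrices realized by tuples from any fixed dense subset of \(X\) are \(\delta\)-dense.
\end{lemma}

\begin{proof}
Corresponding entries of \(r\) and \(r'\) differ by at most \(2\delta(r,r')\). By \(n\)-homogeneity, if \(\delta(r,r')<\varepsilon\), then \emph{every} tuple realizing \(r\) is within \(\varepsilon\) of a tuple realizing \(r'\). This yields the triangle inequality. It also allows us to lift a sequence with \(\delta(r_k,r_{k+1})<2^{-k}\) to a Cauchy sequence in \(X^n\). The map from \(X^n\) onto \(A_n(X)\) is \(1\)-Lipschitz, so the limit of that sequence realizes the \(\delta\)-limit of \((r_k)_k\). The last assertion follows for the same reason.
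\end{proof}

The next fact is the classical uniqueness argument of Urysohn and Fra\"iss\'e.

\begin{lemma}\label{lem:age}
Two ultrahomogeneous Polish metric spaces \(X,X'\) are isometric if and only if \(A_n(X)=A_n(X')\) for all \(n\).
\end{lemma}

\begin{proof}
Assume the sets are equal. Let \(\varphi\) be an isometry from a finite \(A\subseteq X\) to a subset of \(X'\), and let \(x\in X\). Embed \(A\cup\{x\}\) isometrically into \(X'\), and then compose with an isometry of \(X'\) to make the embedding extend \(\varphi\). Back-and-forth concludes the proof.
\end{proof}

\section{Boolean groups}\label{sec:boolean}

A group is \markdef{Boolean} if it satisfies \(g+g=0\). A \markdef{norm} on it is a subadditive function \(N\) with \(N(0)=0\) and \(N(g)>0\) for \(g\neq 0\), and it induces the metric \(N(g+h)\). If \(N\) is injective, then every isometry between two subsets is the restriction of a translation. This source of absolutely homogeneous spaces is studied in~\cite{BBKL,Nie}. We need to know that every Polishable subgroup of \(2^\omega\) is covered by such a group.

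\begin{lemma}\label{lem:cover}
Let \(I\) be a Polishable subgroup of \(2^\omega\). There are a Boolean group \(H\), an injective, complete, and separable norm \(N\colon H\to[0,3/2]\), and a surjective homomorphism \(\rho\colon H\to I\) such that
\begin{equation}\label{eq:cover}
|\kappa(z+\rho(g))-\kappa(z)|\leq N(g)\qquad\text{for all }z\in2^\omega\text{ and }g\in H.
\end{equation}
\end{lemma}

\begin{proof}
As \(I\) is abelian, its Polish topology is given by a complete norm \(\|\cdot\|\). After taking the maximum with the continuous norm \(a\mapsto\sup_z|\kappa(z+a)-\kappa(z)|\), we may assume that \(|\kappa(z+a)-\kappa(z)|\leq\|a\|\) for all \(z\). Let \(Q\) be a countable dense subgroup of \(I\). For \(n\geq1\), define a norm on \(Q\) by
\[
p_n(a)=\min\big\{1,\,2^{-n}\lceil 4^n\|a\|\rceil\big\}.
\]
Its nonzero values have the form \(j2^{-n}\) with \(1\leq j\leq2^n\). Let \(H\) be the group of the sequences \(g=(g_n)_{n\geq1}\) in \(Q\) with \(p_n(g_n)\to0\), and let \(p(g)=\max_np_n(g_n)\). A \(p\)-Cauchy sequence is eventually constant in each coordinate, so the usual argument for \(c_0\) shows that \(p\) is complete. The finitely supported sequences form a countable dense set.

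If \(p_n(g_n)<1\), then \(\|g_n\|\leq2^{-n}p_n(g_n)\). Hence \(\rho(g)=\sum_ng_n\) converges in \(I\) and defines a homomorphism, and \(\|\rho(g)\|\leq p(g)\) when \(p(g)<1\). Since \(\kappa\leq1/3\), in all cases
\begin{equation}\label{eq:p}
|\kappa(z+\rho(g))-\kappa(z)|\leq p(g).
\end{equation}
To see that \(\rho\) is onto, given \(a\in I\) choose \(a_n\in Q\) with \(\|a+a_n\|\leq8^{-n}\). Put \(g_1=a_1\) and \(g_n=a_n+a_{n-1}\) for \(n>1\). Then \(p_n(g_n)\leq9\cdot4^{-n}+2^{-n}\) for \(n>1\), so \(g\in H\) and \(\rho(g)=a\).

It remains to make the norm injective. Fix an injection \(e\colon Q\to\omega\), and let
\[
\lambda(g)=\kappa\big(0^{e(g_1)}1\,0^{e(g_2)}1\cdots\big).
\]
The map \(\lambda\) is injective. If \(n\) is least with \(h_n\neq0\), then by~\eqref{eq:kappa}
\begin{equation}\label{eq:lambda}
|\lambda(g+h)-\lambda(g)|\leq4^{-(n-1)}/3\leq2^{-n}\leq p(h).
\end{equation}
For \(n\geq 1\) and \(1\leq j\leq2^n\), choose an affine map \(\theta_{n,j}\) with slope in \((0,1]\) such that
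\[
\theta_{n,j}([0,1/3])\subseteq\big[\sqrt{j2^{-n}},\,\sqrt{j2^{-n}}+2^{-n-1}\big],
\]
and such that the sets \(\theta_{n,j}(\ran\kappa)\) are pairwise disjoint. This can be done recursively, because at each stage the union of the previous sets is compact and nowhere dense. Let \(N_n(g)=\theta_{n,j}(\lambda(g))\) if \(p_n(g_n)=j2^{-n}>0\), and \(N_n(g)=0\) if \(g_n=0\). Then
\[
\sqrt{p_n(g_n)}\leq N_n(g)\leq\tfrac32\sqrt{p_n(g_n)}.
\]
Hence \(N(g)=\max_nN_n(g)\) exists, and \(p\leq\sqrt p\leq N\leq\frac32\sqrt p\). A nonzero value \(N(g)\) lies in exactly one of the sets \(\theta_{n,j}(\ran\kappa)\), so it determines \(\lambda(g)\). Thus \(N\) is injective.

We check that \(N_n(g+h)\leq N(g)+N(h)\). If \(h_n=0\), then \(N_n(g+h)\leq N_n(g)+p(h)\) by~\eqref{eq:lambda}, and the case \(g_n=0\) is symmetric. Otherwise, let \(a=p_n(g_n)\) and \(b=p_n(h_n)\), say with \(a\geq b\geq2^{-n}\). Then
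\[
N_n(g+h)\leq\sqrt{a+b}+2^{-n-1}\leq\sqrt a+(\sqrt2-1)\sqrt b+\tfrac12\sqrt b\leq\sqrt a+\sqrt b\leq N(g)+N(h).
\]
So \(N\) is a norm. It is uniformly equivalent to \(p\), hence complete and separable, and~\eqref{eq:cover} follows from~\eqref{eq:p}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Distance sets}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
The distance set of a Polish metric space \(X\) is a continuous image of \(X^2\), so it is analytic. If \(X\) is \(2\)-homogeneous, then by Lemma~\ref{lem:types} it is an injective continuous image of the Polish space \((A_2(X),\delta)\), so it is Borel by~\ref{F1}. Since (1) implies (2), it remains to construct the spaces.

If \(D\) is countable, the Polish ultrametric Urysohn space with distance set \(D\) is ultrahomogeneous~\cite{GS}. So let \(D\) be analytic and accumulate at \(0\). Then
\[
K=\{k\in\ZZ:D\cap J_k\neq\emptyset\}
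\]
is unbounded from above. For each \(k\in K\), use~\ref{F1} to fix a closed set \(C_k\subseteq\omega^\omega\) and a continuous surjection \(e_k\colon C_k\to D\cap J_k\), which is injective if \(D\) is Borel.

Since \(C_k\) is zero-dimensional and \(e_k\) is continuous, there are countable partitions \(P_{k,m}\) of \(C_k\) into nonempty clopen sets, for \(m\geq k\) in \(K\), with the following properties:
\begin{itemize}
\item \(P_{k,m^+}\) refines \(P_{k,m}\);
\item each piece of \(P_{k,m}\) has diameter at most \(2^{k-m}\) in the usual complete metric of \(\omega^\omega\);
\item the image of each piece under \(e_k\) has diameter at most \(2^{-m^+-1}\).
\end{itemize}
Tag the pieces with \((k,m)\), and let \(\pi\) send a piece to the one containing it. This defines a palette \(P\). By completeness, its \(k\)-threads correspond bijectively to the points of \(C_k\). Under this correspondence the maps \(e_k\) define a valuation \(v\) with range \(D\setminus\{0\}\), and \(v\) is injective if \(D\) is Borel.

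Let \(c\) be a generic \(P\)-coloring. By Lemma~\ref{lem:metric} and Corollary~\ref{cor:homog}, \(X(v,c)\) is a homogeneous Polish metric space with distance set \(D\), and it is ultrahomogeneous if \(D\) is Borel.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:iso}\ref{iso-1}]
Let \(G\) be non-Archimedean and CLI. By~\ref{F2}, we may assume that \(G\) acts continuously on \(\omega\) and that \(E\) is induced by the shift on \(2^\omega\). Choose a neighborhood basis of the identity consisting of open subgroups \(G_0\geq G_1\geq\cdots\), where \(G_m\) fixes the coordinates \(0,\dots,m\).

Let \(K=\omega\). We define a palette \(P\), tacitly tagging all colors with their indices. For \(k\geq1\), each \(P_{k,m}\) is a singleton. For \(k=0\), let
\[
P_{0,m}=\{(i,G_mg):i\in\omega,\ g\in G\},\qquad\pi(i,G_{m+1}g)=(i,G_mg).
\]
If the cosets \(G_mg_m\) are decreasing, then \((g_m)_m\) is Cauchy for any compatible right-invariant metric. As \(G\) is CLI, these cosets have exactly one common element. So the \(0\)-threads can be identified with the pairs \((i,g)\in\omega\times G\). Fix once and for all a generic \(P\)-coloring \(c\).

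Let \(\vec y=(y_i)_{i\in\omega}\in(2^\omega)^\omega\). Let \(v_{\vec y}\) give the value \(2^{-k-1}\) to the unique \(k\)-thread for \(k\geq1\), and set
\[
v_{\vec y}(i,g)=\tfrac12+\kappa(g\cdot y_i).
\]
Condition~\ref{V1} is clear. If \(G_mg=G_mg'\), then \(g\cdot y_i\) and \(g'\cdot y_i\) agree on \(0,\dots,m\). By~\eqref{eq:kappa} the two values differ by at most \(4^{-m-1}/3\leq2^{-m-2}\), which is~\ref{V2}. Let \(X_{\vec y}=X(v_{\vec y},c)\). The distance between any two finitely supported sequences is a continuous function of \(\vec y\), so \(\vec y\mapsto X_{\vec y}\) is Borel.

Let \(O=\bigcup_iG\cdot y_i\). We condense \(P\) onto a palette \(\bar P\) that depends only on \(O\). Nothing changes for \(k\geq1\). Let \(\bar P_{0,m}\) be the set of the \(G_m\)-orbits contained in \(O\), and let
\[
\pi(G_{m+1}\cdot z)=G_m\cdot z,\qquad\sigma(i,G_mg)=G_mg\cdot y_i.
\]
The map \(\sigma\) is onto, so each \(\bar P_{0,m}\) is countable, and it commutes with \(\pi\). A \(G_{m+1}\)-orbit contained in \(G_mg\cdot y_i\) has the form \(G_{m+1}hg\cdot y_i\) with \(h\in G_m\), so it is the image of \((i,G_{m+1}hg)\in\pi^{-1}(i,G_mg)\). This proves condition (a) in the definition of a condensation.

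By (a), every \(0\)-thread of \(\bar P\) lifts to a \(0\)-thread of \(P\). It therefore has the form \((G_m\cdot z)_m\) for some \(z\in O\), and \(z\) is unique because \(G_m\cdot z\) determines the coordinates \(0,\dots,m\) of \(z\). Assigning to this thread the value \(\frac12+\kappa(z)\), we obtain an \emph{injective} valuation \(\bar v\) on \(\bar P\) which depends only on \(O\) and satisfies (b).

By Lemma~\ref{lem:condense} and Corollary~\ref{cor:homog}, the space \(X_{\vec y}\) is ultrahomogeneous and its isometry type depends only on \(O\). Conversely, by Lemma~\ref{lem:metric} the distances of \(X_{\vec y}\) that are at least \(\frac12\) form the set \(\frac12+\kappa(O)\), so the isometry type determines \(O\). Two sequences are \(E^+\)-equivalent exactly when they have the same \(O\), so we have a reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}\ref{iso-2}]
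Let \(H\), \(N\), and \(\rho\) be as in Lemma~\ref{lem:cover}. For \(u\in2^\omega\), let \(Y_u\) be the set \(H\times\{0,1\}\) with
\[
d\big((g,i),(h,i)\big)=N(g+h),\qquad d\big((g,i),(h,1-i)\big)=3+\kappa\big(u+\rho(g+h)\big).
\]
The triangle inequality follows from~\eqref{eq:cover} and \(N\leq3/2\). Each of the two halves is complete and separable, so \(Y_u\) is Polish. Evaluating \(d\) on a fixed countable dense set, we see that \(u\mapsto Y_u\) is Borel.

We claim that \(Y_u\) is absolutely homogeneous. Let \(\varphi\) be an isometry between two subsets of \(Y_u\). Two points lie in different halves exactly when their distance is at least \(3\), and \((g,i)\mapsto(g,1-i)\) is an isometry. We may thus assume that \(\varphi\) maps each half into itself. As \(N\) is injective, there are \(a_0,a_1\in H\) such that \(\varphi(g,i)=(g+a_i,i)\) on the domain of \(\varphi\). If the domain meets both halves, then \(\rho(a_0)=\rho(a_1)\) because \(\kappa\) is injective. If it does not, we can take \(a_0=a_1\). In both cases the same formula defines an isometry of \(Y_u\).

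The distances of \(Y_u\) that are at least \(3\) form the set \(3+\kappa(u+I)\), so the isometry type of \(Y_u\) determines the coset \(u+I\). Conversely, let \(u+u'=\rho(a)\). Then the map that fixes \(H\times\{0\}\) and translates \(H\times\{1\}\) by \(a\) is an isometry from \(Y_u\) onto \(Y_{u'}\).
\end{proof}

\subsection{The upper bound}

Let \(\cont=2^{\aleph_0}\). We obtain the upper bound by counting virtual equivalence classes, a method developed in~\cite{LZ,URL}. The two claims below adapt the argument by which Hjorth~\cite{Hj99} showed that \(=^+\) is not reducible to a CLI action; see also~\cite{Kan}. Here the completeness of the group is replaced by that of the spaces \(A_n(X)\).

Let \(E\) be an analytic equivalence relation on a Polish space \(Y\), and let \(\PP\) be a forcing notion. A \(\PP\)-name \(\dot y\) for an element of \(Y\) is \markdef{pinned} if \(\dot y[g]\mathrel E\dot y[h]\) whenever \(g\) and \(h\) are mutually generic.

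\begin{theorem}\label{thm:count}
If \(E\leq_B{\uh}\), then every family of pinned \(\PP\)-names which are forced to be pairwise \(E\)-inequivalent has size at most \(2^{\cont}\).
\end{theorem}

\begin{proof}
Let \(f\) be the reduction. The statement that \(f\) reduces \(E\) to isometry and takes only ultrahomogeneous values is \(\boldsymbol\Pi^1_2\). By Shoenfield's theorem it holds in all forcing extensions, and so Lemmas~\ref{lem:types} and~\ref{lem:age} apply there to the values of \(f\). The statement
\begin{equation}\label{eq:abs}
r,r'\in A_n(X)\quad\text{and}\quad\delta(r,r')<\varepsilon
\end{equation}
is analytic in \(r\), \(r'\), and the code of \(X\). It is therefore absolute between forcing extensions, and it is invariant under isometries of \(X\).

Fix a pinned name \(\dot y\), and let \(\dot X=f(\dot y)\). In any extension containing pairwise mutually generic filters, the corresponding evaluations of \(\dot X\) are isometric. They thus have the same \((A_n,\delta)\).

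\begin{claim}\label{claim:small}
Let \(\dot r\) be a name for an element of \(A_n(\dot X)\), let \(p\in\PP\), and let \(\varepsilon>0\). There is \(q\leq p\) such that \(\delta(\dot r[g_1],\dot r[g_2])<\varepsilon\) whenever \(g_1,g_2\) are mutually generic and contain \(q\).
\end{claim}

\begin{proof}[Proof of the claim]
For \(\bar\jmath\in\omega^n\), let \(\dot s_{\bar\jmath}\) name the matrix realized by the points with indices \(\bar\jmath\) in the dense sequence coding \(\dot X\). If \(g\) and \(h\) are mutually generic, then by Lemma~\ref{lem:types} some \(\bar\jmath\) satisfies \(\delta(\dot r[g],\dot s_{\bar\jmath}[h])<\varepsilon/2\). So there are \(\bar\jmath\) and a condition \((q,q')\in\PP\times\PP\) with \(q\leq p\) forcing this inequality. Given mutually generic \(g_1,g_2\ni q\), let \(h\ni q'\) be generic over \(V[g_1,g_2]\). Both \(\dot r[g_1]\) and \(\dot r[g_2]\) are within \(\varepsilon/2\) of \(\dot s_{\bar\jmath}[h]\), and the claim follows by absoluteness.
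\end{proof}

\begin{claim}\label{claim:dense}
It is forced that the matrices from the ground model \(V\) are \(\delta\)-dense in \(A_n(\dot X)\).
\end{claim}

\begin{proof}[Proof of the claim]
Let \(\dot r\), \(p\), and \(\varepsilon\) be as above. Working in \(V\), choose conditions \(p\geq q_0\geq q_1\geq\cdots\) and rational matrices \(r_k\) such that:
\begin{itemize}
\item \(q_k\) satisfies Claim~\ref{claim:small} for \(2^{-k}\varepsilon\);
\item \(q_k\) forces every entry of \(\dot r\) to be within \(2^{-k}\) of the corresponding entry of \(r_k\).
\end{itemize}
Then the matrices \(r_k\) converge entrywise to some \(r\in V\).

Let \(g\ni q_0\) be generic, and pass to a further extension with filters \(g_k\ni q_k\) such that \(g,g_0,g_1,\dots\) are pairwise mutually generic. There we have
\[
\delta(\dot r[g],\dot r[g_0])<\varepsilon\qquad\text{and}\qquad\delta(\dot r[g_k],\dot r[g_{k+1}])<2^{-k}\varepsilon.
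\]
By Lemma~\ref{lem:types}, the sequence \((\dot r[g_k])_k\) has a \(\delta\)-limit in \(A_n(\dot X[g])\). This is also its entrywise limit, so it equals \(r\). Hence \(r\in A_n(\dot X[g])\) and \(\delta(\dot r[g],r)<3\varepsilon\). By absoluteness this holds in \(V[g]\), so it is forced by \(q_0\).
\end{proof}

For matrices \(r,r'\in V\) and rational \(\varepsilon\), no two conditions decide~\eqref{eq:abs} for \(\dot X\) in opposite ways, since they belong to mutually generic filters. Let \(\Theta(\dot y)\in V\) be the set of the tuples \((n,r,r',\varepsilon)\) for which~\eqref{eq:abs} is forced. In every generic extension, \(\Theta(\dot y)\) determines the set \(A_n(\dot X)\cap V\) and the restriction of \(\delta\) to it. By Claim~\ref{claim:dense} and Lemma~\ref{lem:types}, \(A_n(\dot X)\) consists exactly of the entrywise limits of the \(\delta\)-Cauchy sequences from this set.

By Lemma~\ref{lem:age}, two pinned names with the same \(\Theta\) are therefore forced to have isometric images under \(f\), and hence to be \(E\)-equivalent. All the sets \(\Theta(\dot y)\) are subsets of one fixed set of size \(\cont\), so there are at most \(2^\cont\) of them.
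\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:iso}]
For~\ref{iso-3}, let \(\PP\) collapse \(2^\cont\) to \(\omega\). Let \(\mathcal A\in V\) be a nonempty family of nonempty subsets of \(2^\omega\). Choose a name for an element of \(((2^\omega)^\omega)^\omega\) whose rows enumerate exactly the members of \(\mathcal A\). This name is pinned for \(=^{++}\), and the names of distinct families are forced to be inequivalent. There are \(2^{2^\cont}\) such families, so Theorem~\ref{thm:count} applies.

We come to the consequences. By~\ref{iso-1} and~\ref{F3}, \(\uh\) is not Borel reducible to a Borel equivalence relation. By~\ref{iso-2} and~\ref{F4}, it is not Borel reducible to graph isomorphism. By~\ref{iso-3}, graph isomorphism is not Borel reducible to \(\uh\). Since graph isomorphism does reduce to isometry of arbitrary Polish metric spaces, the latter relation is strictly above \(\uh\).
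\end{proof}

\section{Additional results and open problems}\label{sec:open}

The spaces \(Y_u\) in the proof of Theorem~\ref{thm:iso}\ref{iso-2} are absolutely homogeneous, and the upper bound passes to subclasses. We thus get the following.

\begin{corollary}
Isometry of absolutely homogeneous Polish metric spaces is incomparable with graph isomorphism. In particular, these spaces cannot be classified by countable structures.
\end{corollary}

Theorem~\ref{thm:count} also excludes relations far below graph isomorphism.

\begin{corollary}
For each prime \(p\), isomorphism of countable abelian \(p\)-groups is not Borel reducible to \(\uh\).
\end{corollary}

\begin{proof}
For every infinite \(\alpha<(2^\cont)^+\) there is a reduced abelian \(p\)-group of Ulm length \(\alpha\) and size \(|\alpha|\). Names for copies of these groups in the collapse of \(2^\cont\) are pinned. They are forced to be pairwise non-isomorphic because Ulm length is absolute, and there are \((2^\cont)^+\) of them.
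\end{proof}

The two lower bounds in Theorem~\ref{thm:iso} concern different kinds of CLI groups, and Theorem~\ref{thm:count} gives no obstruction for any CLI action. This suggests asking whether every orbit equivalence relation of a CLI Polish group is Borel reducible to \(\uh\). The construction of Section~\ref{sec:trees} uses in an essential way that colors form a tree, and that of Section~\ref{sec:boolean} uses commutativity, so a positive answer seems to need a new idea.

It would also be interesting to characterize the distance sets of absolutely homogeneous Polish metric spaces, and to know whether their isometry relation is strictly simpler than \(\uh\). Finally, the isometries of \(X(v,c)\) preserve splitting levels, so they form a subgroup of the wreath product acting on \(S_K\). One may ask for a description of these subgroups along the lines of~\cite{CMM}.

\appendix
\section{Summarizing table}\label{sec:table}

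In the middle column, all sets are understood to contain \(0\) and to be countable or to accumulate at \(0\).

\begin{center}
\small
\begin{tabular}{|p{3.4cm}||p{3.3cm}|p{4.3cm}|}
\hline
Polish metric spaces & Distance sets & Isometry\\
\hline\hline
arbitrary & analytic~\cite{ClDist} & complete orbit equivalence relation~\cite{GK,ClIso}\\
\hline
homogeneous & analytic (Theorem~\ref{thm:dist}) & complete orbit equivalence relation~\cite{Mel}\\
\hline
ultrahomogeneous & Borel (Theorem~\ref{thm:dist}) & not Borel, not complete, incomparable with graph isomorphism (Theorem~\ref{thm:iso})\\
\hline
ultrahomogeneous and discrete & countable & \(=^+\)~\cite{ClHom}\\
\hline
\end{tabular}
\end{center}

\end{document}
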